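\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Cp{\mathbb{C}_p}
\newcommand\CC{\mathbf{C}}
\newcommand\Kb{\overline{K}}
\newcommand\nr{\mathrm{nr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Eventual stability on products of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones and Levy proved that a rational function with good and purely inseparable reduction at some prime is eventually stable at every non-periodic point. Over number fields, we extend their theorem to products of such functions in every dimension. If no factor is a power, Chebyshev or Latt\`es map, then a point of $(\PP^1)^r$ is eventually stable exactly when it lies on no proper periodic subvariety. With arbitrary factors, it suffices that the point lie on no proper preperiodic subvariety. In the first case eventual stability persists over many infinite extensions, including the maximal abelian extension.
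\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $\phi\in K(z)$ have degree at least two, and let $\alpha\in\PP^1(K)$. Jones and Levy \cite{JL} call $(\phi,\alpha)$ eventually stable when the equations $\phi^n(z)=\alpha$ have boundedly many irreducible factors. For power maps this is a matter of Kummer theory. Kummer theory also treats several numbers at once: the roots of multiplicatively independent numbers generate almost linearly disjoint fields. We prove the corresponding statement for the maps in the main theorem of \cite{JL}.

\begin{definition}
Let $\Phi=(\phi_1,\dots,\phi_r)$ act coordinatewise on $(\PP^1)^r$, let $\alpha\in(\PP^1)^r(K)$, and let $L/K$ be algebraic. The pair $(\Phi,\alpha)$ is \textbf{eventually stable} over $L$ if the number of closed points of the $L$-scheme $\Phi^{-n}(\alpha)$, counted with multiplicity, is bounded independently of $n$.
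\end{definition}

Let $v$ be a finite place of $K$ of residue characteristic $p$. We say that $\phi$ is of \emph{Frobenius type} at $v$ if it has good reduction and $\tilde\phi(z)=\mu(z^{p^j})$, with $\mu$ a M\"obius transformation and $j\ge1$. By \cite[Theorem 1.3]{JL}, such a map is eventually stable at every non-periodic point. We call $\phi$ \emph{dynamically affine} if it is conjugate over $\Kb$ to $z^{\pm d}$, to a signed Chebyshev polynomial $\pm T_d$, or to a Latt\`es map. Subvarieties are irreducible and defined over $\Kb$.

\begin{theorem}\label{main}
Let $\phi_1,\dots,\phi_r\in K(z)$ have the same degree and be of Frobenius type at $v$. Let $\Phi=(\phi_1,\dots,\phi_r)$ and $\alpha\in(\PP^1)^r(K)$.
\begin{enumerate}
\item If no $\phi_i$ is dynamically affine, then $(\Phi,\alpha)$ is eventually stable over $K$ if and only if $\alpha$ lies on no proper $\Phi$-periodic subvariety.
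\item In all cases, $(\Phi,\alpha)$ is eventually stable over $K$ if $\alpha$ lies on no proper $\Phi$-preperiodic subvariety.
\end{enumerate}
\end{theorem}

We deduce this from a finer statement, in which the degrees may differ and the base points may coincide. A \emph{branch} of $\phi$ above $\alpha\in\PP^1(K)$ is a sequence $b=(\beta_n)_{n\ge0}$ with $\beta_0=\alpha$ and $\phi(\beta_{n+1})=\beta_n$. It is \emph{non-periodic} if some $\beta_n$ is not periodic. Two non-periodic branches $(\beta_n)$ and $(\beta'_n)$, possibly of different maps, are \emph{related} if some curve in $\PP^1\times\PP^1$ contains $(\beta_m,\beta'_n)$ for a sequence of pairs with $m,n\to\infty$.

\begin{theorem}\label{branches}
For $1\le i\le r$, let $\phi_i\in K(z)$ have degree $d_i$, be of Frobenius type at $v$, and not be dynamically affine. Let $b_i=(\beta_{i,n})$ be a non-periodic branch of $\phi_i$, and suppose that the $b_i$ are pairwise unrelated. Then there is $c>0$ such that
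\begin{equation}\label{bound}
[K(\beta_{1,n_1},\dots,\beta_{r,n_r}):K]\ \ge\ c\,d_1^{n_1}\cdots d_r^{n_r}\qquad\text{for all }n_1,\dots,n_r\ge0.
\end{equation}
\end{theorem}

The bound is optimal up to the constant. It also strengthens the conclusion of \cite{JL} for a single such map and a single non-periodic point. That conclusion says that the Galois orbit of every branch is open. Each branch is related to only countably many others (Lemma \ref{related}), so Theorem \ref{branches} shows, for every $r$, that almost every $r$-tuple of branches has an open orbit.

The base field may be enlarged a great deal. Write $L(b)$ for the field generated over $L$ by the points of $b$. Below, \emph{solvable} means of finite derived length, and \emph{finite rank} means that the closed subgroups have boundedly many topological generators, as in a compact $\ell$-adic Lie group.

\begin{theorem}\label{infinite}
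In the situation of Theorem \ref{branches}, let $L/K$ be any Galois extension. Then \eqref{bound} holds with $L$ in place of $K$ if and only if $[L(b_i):L]=\infty$ for every $i$. This is the case whenever $\Gal(L/K)$ is solvable or of finite rank.
\end{theorem}

\begin{corollary}\label{unicritical}
Let $d$ be a prime power. Let $c_1,\dots,c_r\in K$ be non-zero algebraic integers whose $(d-1)$st powers are distinct, with $c_i\ne-2$ if $d=2$. Let $\alpha_i\in K$ be non-periodic for $\phi_i(z)=z^d+c_i$. Then the solutions of the system $\phi_i^n(z_i)=\alpha_i$, $1\le i\le r$, form a bounded number of Galois orbits as $n$ grows, even over $K^{\mathrm{ab}}$.
\end{corollary}

Dynamically affine maps must be excluded from Theorem \ref{main}(1). Let $\phi_1(z)=z^9$, and let $\phi_2$ be induced on $x$-coordinates by multiplication by $3$ on $y^2=x^3-x$. Both are of Frobenius type above $3$. Take $\alpha=(\zeta_3,x(P))$, where $P$ has order $3$, and take $K\ni\sqrt{-1}$. Neither coordinate is periodic. No periodic curve dominates both factors, since $\phi_1$ has a superattracting cycle and $\phi_2$ has none. But if $3^nP_n=P$, then $P_n$ and $[\sqrt{-1}]P_n$ generate the $3^{n+1}$-torsion, so $K(P_n)$ contains the $3^{n+1}$st roots of unity. Hence the points of $\Phi^{-n}(\alpha)$ have degree $O(27^n)$, rather than about $81^n$.

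Unlike \cite[Theorem 1.3]{JL}, Theorem \ref{branches} is false over local fields. The polynomial $z^2+6z$ is not dynamically affine, but it is a Lubin--Tate series for $\Q_2$. All its branches above $-6$ therefore generate one and the same extension of $\Q_2$. So no argument of Eisenstein type can prove the theorem.

We do not settle the analogue of Theorem \ref{main}(2) for lifts of Frobenius on $\PP^r$, nor the eventual stability of general maps of $\PP^1$.

Our method is to study the Galois action on a fixed number of levels above the point $(\beta_{1,n},\dots,\beta_{r,n})$ as $n\to\infty$. Wild ramification at $v$ produces many conjugates lying on one analytic disc. The direction of this disc turns out to be invariant under the inertia group of the Gauss point in each factor separately. Equidistribution moves the disc to any point above the Gauss point, and commutators then give Galois elements that move only one coordinate.

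\section{Characterizations of eventual stability and of related branches}

Write $G_L=\Gal(\Kb/L)$. A branch of $\Phi=(\phi_1,\dots,\phi_r)$ is a tuple of branches of the $\phi_i$, and the branches above a given point form a compact space. Parts (a) and (b) below adapt \cite[Propositions 2.1 and 2.2]{JL}.

\begin{proposition}\label{char}
Let $d_i=\deg\phi_i\ge2$ and $D=d_1\cdots d_r$, and let $L/K$ be algebraic.
\begin{enumerate}
\item[(a)] A branch $(\beta_n)$ of $\Phi$ satisfies \eqref{bound} over $L$ if and only if
\begin{equation}\label{step}
[L(\beta_{n+1}):L(\beta_n)]=D\quad\text{for all large }n.
\end{equation}
If its coordinates are non-periodic, this holds if and only if its $G_L$-orbit is open.
\item[(b)] $(\Phi,\alpha)$ is eventually stable over $L$ if and only if every branch above $\alpha$ satisfies \eqref{step}.
\item[(c)] If all $d_i$ equal $d$ and $(\Phi,\alpha)$ is eventually stable over $L$, then $\alpha$ lies on no proper periodic subvariety.
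\end{enumerate}
\end{proposition}

\begin{proof}
(a) The degree in \eqref{bound}, divided by $\prod d_i^{n_i}$, is non-increasing in each $n_i$. Along the diagonal it is multiplied by at most $1-1/D$ whenever the equality in \eqref{step} fails. This gives the first claim. If the equality holds from $n_0$ on, then every $\Phi^{-j}(\beta_{n_0})$ is a single orbit over $L(\beta_{n_0})$, so all branches through $\beta_{n_0}$ are conjugate. For the converse, a critical orbit contains only finitely many points of a non-periodic branch. So for large $n_0$ each $\Phi^{-j}(\beta_{n_0})$ has $D^j$ points, and these are conjugate if the orbit is open.

(b) For a closed point $x$ we have $\sum_{\Phi(y)=x}e_y[L(y):L(x)]=D$, where $e_y$ is the multiplicity. So the number of closed points is non-decreasing in $n$. It is unchanged from level $n$ to level $n+1$ exactly when all these degrees equal $D$. If \eqref{step} holds on a branch from $n_0$ on, it does so on all branches through $\beta_{n_0}$. Compactness now gives (b).

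(c) Otherwise some branch above $\alpha$ stays in a finite union of proper subvarieties, and hence in a hypersurface defined over $L$. A fixed hypersurface contains $O(d^{(r-1)n})$ points of the grid $\prod\phi_i^{-n}(\alpha_i)$. This contradicts \eqref{step}.
\end{proof}

Replacing $\phi$ by $\phi^a$ and $(\beta_n)$ by $(\beta_{an})$ does not affect relatedness, as one sees by pushing curves forward. The same is true of conjugating $\phi$ and of deleting initial terms of a branch.

\begin{lemma}\label{related}
Let $\phi,\phi'$ be of Frobenius type at $v$ and not dynamically affine, and let $b=(\beta_n)$ be a non-periodic branch of $\phi$.
\begin{enumerate}
\item[(a)] If $\deg\phi=\deg\phi'$ and the branch $(\beta'_n)$ of $\phi'$ is related to $b$, then all the points $(\beta_n,\beta'_n)$ lie on a finite union of $(\phi,\phi')$-periodic curves, each dominating both factors.
\item[(b)] Only countably many branches of $\phi'$ are related to $b$.
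\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C$ be an irreducible curve relating the branches. It dominates both factors, because the points of a non-periodic branch are eventually distinct. By \cite[Theorem 1.3]{JL}, the degrees of $\beta_m$ and $\beta'_n$ are comparable to $d^m$ and $d^n$, where $d=\deg\phi$. So $m-n$ is bounded for $(\beta_m,\beta'_n)\in C$. After pushing $C$ forward, we may assume that it contains infinitely many $(\beta_n,\beta'_n)$.

The canonical heights of these points tend to $0$. By \cite[Theorem 1.1]{GNY}, for two maps of equal degree that are not dynamically affine, a curve dominating both factors and containing such a sequence is preperiodic. Each $(\beta_n,\beta'_n)$ lies on arbitrarily late forward images of $C$, and so on a periodic one.

(b) Both degrees are powers of $p$, so after iterating we may assume they are equal. There are countably many unions as in (a), and each allows finitely many $(\beta'_n)$.
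\end{proof}

\section{Applications of Theorem \ref{branches}, and earlier work}

\subsection{Application to infinite base fields}

\begin{proof}[Proof of Theorem \ref{infinite}]
The condition is clearly necessary. Assume it, and put $\Delta=G_L$ and $b=(b_1,\dots,b_r)$. Each orbit $\Delta b_i$ is infinite, so its invariant measure has no atoms. By Lemma \ref{related}(b), for almost every $\delta\in\Delta$ the $2r$ branches $b_i,\delta b_i$ are pairwise unrelated. Theorem \ref{branches} shows that $(b,\delta b)$ has an open $G_K$-orbit. So $\delta b$ has an open orbit under the stabilizer of $b$. That orbit lies in $\Delta b$, because $\Delta$ is normal. Hence $\Delta b$ is open, and Proposition \ref{char}(a) applies.

For the last assertion, let $b$ now be a single branch. Suppose that a closed normal subgroup $\Delta$ of $G_K$ has $\Delta b$ infinite, while its closed commutator subgroup $\Delta'$ has $\Delta'b$ finite. Let $\Delta_b$ be the stabilizer of $b$. Then $\Delta'\Delta_b$ is normal in $\Delta$, so all its orbits on $\Delta b$ are finite. But the first part, applied to an unrelated pair $(b,\delta b)$, shows that $\Delta_b\,\delta b$ is infinite. By induction, every term of the derived series of $G_K$ therefore has an infinite orbit on $b$. This settles the solvable case.

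Suppose finally that $\Gal(L/K)$ has finite rank and $[L(b):L]<\infty$. For large $n_0$, the Galois extension $L(\beta_{n_0})/K(\beta_{n_0})$ contains $b$, and hence every branch through $\beta_{n_0}$. Put $K_n=K(\phi^{-n}(\beta_{n_0}))$. Then $\Gal(K_{n+1}/K_n)$ is a boundedly generated subgroup of a power of $S_d$, so it has bounded order. Thus $[K_n:K]$ grows at most exponentially. But for every $r$ there are $r$ pairwise unrelated branches through $\beta_{n_0}$, and so $[K_n:K]\gg_r d^{rn}$. This is a contradiction.
\end{proof}

\subsection{Application to product maps}

\begin{proof}[Proof of Theorem \ref{main}(1) and Corollary \ref{unicritical}]
If $\alpha$ lies on no proper periodic subvariety, then no $\alpha_i$ is periodic. By Lemma \ref{related}(a), the coordinates of any branch above $\alpha$ are pairwise unrelated. Theorem \ref{branches} and Proposition \ref{char} now give (1).

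The maps in the corollary are of Frobenius type at any place dividing $d$. By \cite[Theorems 1.1 and 1.4]{GNY} and the comments there, they are not dynamically affine, and no pair of them has a periodic curve dominating both factors. So Theorem \ref{infinite} applies to every tuple of branches.
\end{proof}

For part (2) we use the Kummer theory of Ribet and Bertrand \cite{Ribet}, \cite[Theorem 2]{Bertrand}. If $G$ is the product of a torus and an abelian variety, and $P\in G(K)$ lies in no proper algebraic subgroup, then the Kummer map $G_{K(G[p^\infty])}\to T_pG$ attached to $P$ has open image.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Fix a branch above $\alpha$. In proving \eqref{bound} for it, we may iterate $\Phi$ and enlarge $K$. Each dynamically affine $\phi_i$ is then covered by an endomorphism $a_i$ of a group $G_i$, which is $\mathbb{G}_m$ or an elliptic curve. Put $G=\prod G_i$ and $a=(a_i)$. Lift the corresponding coordinates of the branch to points $P_n$ with $aP_{n+1}=P_n$ and $P_0\in G(K)$.

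We claim that a power of $a$ is central in $\End(G)\otimes\Q$. We must show that $a_i/a_j$ is a root of unity when $G_i$ and $G_j$ are isogenous. Since $a_i$ and $a_j$ have the same $p$-power degree, this is clear unless there is complex multiplication by a field in which $p=\mathfrak p\bar{\mathfrak p}$ splits. In that case we may assume good ordinary reduction at $v$. For one of the two primes, say $\bar{\mathfrak p}$, the Tate module is unramified at $v$ throughout the isogeny class. If $\bar{\mathfrak p}$ divided $a_i$, then $\bar{\mathfrak p}$-power torsion points would give a non-periodic branch of $\phi_i$ unramified at $v$. This is impossible by (N2) in Lemma \ref{normal} below, whose proof applies to every map of Frobenius type. So $a_i$ and $a_j$ generate the same power of $\mathfrak p$, which proves the claim.

It follows that every component of an algebraic subgroup of $G$ is $a$-preperiodic. By the hypothesis on $\alpha$, the point $P_0$ lies in no proper algebraic subgroup. Each $a^n$ divides a power of $p$, so Kummer theory gives $e$, independent of $n$, such that the points of $P_n+p^e\ker a^n$ are conjugate. Thus the dynamically affine coordinates satisfy \eqref{bound} over $K$. They lie in the field $L$ generated by the $p$-power division points of $P_0$, and $\Gal(L/K)$ is a $p$-adic Lie group. The other coordinates are pairwise unrelated, so they satisfy \eqref{bound} over $L$ by Theorem \ref{infinite}. Multiplying the two bounds finishes the proof.
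\end{proof}

\begin{remark}
In Theorem \ref{branches} the place may depend on $i$, provided that distinct places have distinct residue characteristics, as is automatic over $\Q$. Apply \eqref{step} to the maps belonging to each place, and use that the resulting degrees grow by coprime factors.
\end{remark}

\subsection{Earlier work}

Eventual stability on $\PP^1$ is studied further in \cite{DeMark,GJ}. Tucker and Zhu \cite{TZ} observed that $(z^6,-1)$ is a counterexample to the general conjecture as stated in \cite{JL}.

The closest results on several trees are finite index theorems for particular families. Their conclusions concern the whole Galois group, and so are stronger than ours where they apply. Bridy and Tucker \cite[Section 11]{BT} treat cubic polynomials, assuming the $abc$ and Vojta conjectures over number fields. Bridy, Doyle, Ghioca, Hsia and Tucker \cite[Theorem 1.4]{BDGHT} treat non-isotrivial unicritical polynomials over function fields, and the condition on periodic curves already appears there. Over number fields, Han and Tucker \cite{HT} treat preperiodic base points of one unicritical polynomial. We know of no earlier unconditional result over number fields that covers several maps and all base points.

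Abelian points in backward orbits are studied by Ferraguti and Pagano \cite{FP} and by Ji, Song and Xie \cite{JSX}. The results of \cite{FP} imply that our branches have unbounded degree over $K^{\mathrm{ab}}$. Theorem \ref{infinite} gives the maximal rate of growth.

Several ideas in the next section are borrowed. The invariant $\nu$ in Lemma \ref{tau} measures an element of Fontaine's module of differentials \cite{Fontaine}, and ramification along a single branch is studied in \cite{CDL}. Viewing higher ramification through the components of a set $\{|P|<\epsilon\}$ is the approach of Abbes and Saito \cite{AS}. Lemma \ref{unitroot} uses the trivialization of unit-root crystals \cite[Section 4.1]{Katz} and tilting, which Xie \cite{Xie} applied to lifts of Frobenius. Radii of convergence at a generic point go back to Dwork.

\section{Proof of Theorem \ref{branches}}

The case $r=1$ is \cite[Theorem 1.3]{JL}, so let $r\ge2$. Fix an embedding $\Kb\subset\Cp$ inducing $v$. Let $\kappa$ be the residue field of $K$, let $\pi\in K$ be a uniformizer, and let $\|\cdot\|$ be the Gauss norm. By the monotonicity noted in the proof of Proposition \ref{char}(a), we may enlarge $K$, conjugate and iterate each $\phi_i$ separately, and delete initial terms of $b_i$. Put $\alpha_i=\beta_{i,0}$. We omit the index $i$ when discussing a single map.

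\begin{lemma}\label{normal}
We may assume that there are $\lambda\in K$ and $c_0\in|K^*|$, with $0<|\lambda|<1$ and $c_0\le1$, such that the following hold for every $i$.
\begin{enumerate}
\item[(N1)] $\tilde\phi=z^d$, where $d$ is a power of $\#\kappa$, and $\phi'=\lambda u$ with $\|u\|=1$.
\item[(N2)] $0<|\alpha|<1$, and every $\beta\in\phi^{-n}(\alpha)$ satisfies $|\beta|^{d^n}=|\alpha|$ and $|(\phi^n)'(\beta)|\ge c_0|\lambda|^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\kappa$ is finite, some iterate of $\tilde\phi$ is $z^d$ with $d$ a power of $\#\kappa$. This commutes with $\PGL_2(\kappa)$, so we may arrange that $|\alpha|<1$. By Hensel's lemma there is a fixed point in the open unit disc, which we move to $0$. Then $|\phi(z)|\le|z|\max(|\pi|,|z|)$ on that disc, so $|\beta_n|\to1$ along our non-periodic branch.

There is an integer $a\ge0$ such that $|\phi(z)|=|z|^d$ and $|\phi'(z)|=\|\phi'\|\,|z|^a$ when $|z|<1$ is close to $1$. After deleting initial terms, these identities hold for $|\alpha|\le|z|<1$. Then $|\beta|^{d^n}=|\alpha|$ and $|(\phi^n)'(\beta)|\ge|\alpha|^a\|\phi'\|^n$ on $\phi^{-n}(\alpha)$. Finally, $0<\|\phi'\|<1$ and $\|(\phi^n)'\|=\|\phi'\|^n$. So further iteration makes the $\|\phi_i'\|$ equal, and makes each $d_i$ a power of the order of the new residue field.
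\end{proof}

Now $\phi$ and $u$ are power series with integral coefficients that converge on the closed unit disc. Put $\rho_0=c_0|\lambda|$. At every point of $\phi^{-n}(\alpha)$, $n\ge1$, we have $\rho_0\le|\phi'|\le|\lambda|$. Hence, for $\beta\in\phi^{-n}(\alpha)$ and $j\le n$,
\begin{equation}\label{similar}
|\phi^j(\beta+T)-\phi^j(\beta+T')|=|(\phi^j)'(\beta)|\,|T-T'|\qquad(|T|,|T'|<\rho_0).
\end{equation}

\subsection{Normal subgroups of the monodromy group}

Let $t$ be transcendental, and put $\Omega_k=\Kb(\phi^{-k}(t))$ and $\Omega=\bigcup\Omega_k$. With $K^h=\Kb\cap K_v$, put
\[
\mathcal M=\Gal(\Omega/\Kb(t))\ \subset\ \mathcal G=\Gal(\Omega/K^h(t)).
\]
Both groups are transitive on the branches above $t$. Call a closed subgroup \emph{large} if it has boundedly many orbits on $\phi^{-k}(t)$. For all large $k$, its orbits on level $k$ are then the full preimages of its orbits on level $k-1$.

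\begin{lemma}\label{large}
A non-trivial closed subgroup $N\subset\mathcal M$ that is normal in $\mathcal G$ is large.
\end{lemma}

\begin{proof}
Let $(z_k)$ be a branch above $t$, and give $\mathcal K_k=K^h(z_k)$ the Gauss valuation. These discrete valuations are compatible. The residue field of $\mathcal K_k$ is $\kappa(\tilde t^{1/d^k})$, of degree $d^k$ over $\kappa(\tilde t)$. So the valuation of $\mathcal K_0$ extends uniquely to $\mathcal K_\infty=\bigcup\mathcal K_k$, and each finite subextension has residue degree equal to its degree.

Let $\mathcal E$ be the subfield of $\mathcal K_\infty$ fixed by $N$. The number of $N$-orbits on level $k$ is $[\mathcal E\cap\mathcal K_k:\mathcal K_0]$. Suppose this is unbounded. Then the residue field of $\mathcal E$ is the whole perfection of $\kappa(\tilde t)$. So $\mathcal E(z_k)/\mathcal E$ is a finite separable extension of discretely valued fields with a single prime and $e=f=1$. It is therefore trivial. Thus $N$ fixes one branch, and by normality it fixes all of them, a contradiction.
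\end{proof}

The next lemma is the only place in this section where we use that $\phi$ is not dynamically affine.

\begin{lemma}\label{nonabelian}
A large normal subgroup $A$ of $\mathcal M$ is not abelian.
\end{lemma}

\begin{proof}
Suppose it is. For $z$ at a high level, the stabilizer $A_z$ is transitive on the branches above $z$, and it is normal in $\Gal(\Omega/\Kb(z))$. Replacing $t$ by $z$, we may assume that $A$ is transitive, hence simply transitive, on the branches. So $\mathcal M$ acts by affine maps of $A$, and it acts on each level by affine maps of a finite quotient of $A$. This has two consequences for $g\in\mathcal M$.
\begin{enumerate}
\item[(i)] If $g$ is non-trivial on a level, it fixes at most half of that level.
\item[(ii)] If $g$ fixes pointwise a non-empty open set of branches, then its fixed set is open and $g$ has finite order.
\end{enumerate}
For (ii), take the origin in the open set. Then $g$ is an automorphism of $A$ fixing an open subgroup $A_0$. Some power $g_1$ of $g$ is trivial on $A/A_0$, and $g_1^m=1+m(g_1-1)=1$ for $m=[A:A_0]$.

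For $x\in\PP^1(\Kb)$, let $g_x$ topologically generate an inertia group at $t=x$. Specialization maps $\phi^{-k}(t)$ onto $\phi^{-k}(x)$, and the fibre over $z$ is one $g_x$-cycle whose length is the local degree $e_k(z)$ of $\phi^k$. If $x$ is postcritical, then (i) gives $\sum_{z\in\phi^{-k}(x)}(e_k(z)-1)\ge d^k/4$ for large $k$. By Riemann--Hurwitz, the postcritical set is finite.

Let $x$ have infinite backward orbit. Choose $k$ and a point $z\in\phi^{-k}(x)$ that is not postcritical. We claim that $e=e_k(z)$ depends only on $x$. This is clear if $x$ is not postcritical. Otherwise $x$ is preperiodic, and since local degrees multiply we may assume that $x$ is periodic. The element $g_x^e$ fixes all branches through the fibre over $z$. By (ii), $g_x$ has finite order, so the cycle of $x$ contains no critical point. The periodic branch above $x$ therefore lifts to a branch above $t$ fixed by $g_x$. By (ii) again, $g_x^e$ fixes a neighborhood of this branch. The periodic branch returns to $x$ at arbitrarily high levels, so every local degree of an iterate over $x$ divides $e$. The claim follows by symmetry.

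We obtain a function $e(x)$ on the points with infinite backward orbit, equal to $1$ off the finite postcritical set, with $e(\phi(x))=e_1(x)e(x)$. By \cite[Theorem 4.1]{Milnor}, such a function exists only when $\phi$ is dynamically affine.
\end{proof}

Fix $0<\rho\le1$, to be specified later. For an extension $\eta$ to $\Omega$ of the Gauss norm of $\Kb(t)$, let $\Omega^\eta$ consist of those $w\in\Omega$ whose Taylor series
\[
\sum_{m\ge0}\frac1{m!}\frac{d^mw}{dt^m}\,T^m
\]
has $\eta$-adic radius of convergence at least $\rho$. This is a ring containing $\Kb(t)$, and hence a field. Let $N\subset\mathcal M$ be the closed subgroup generated by all the groups $\Gal(\Omega/\Omega^\eta)$, and let $N^{(s)}$ denote its closed derived series.

\begin{corollary}\label{derived}
Every $N^{(s)}$ is large.
\end{corollary}

\begin{proof}
The group $\mathcal G$ permutes the $\eta$ and commutes with $d/dt$, so it normalizes each $N^{(s)}$. By Lemmas \ref{large} and \ref{nonabelian} and induction, it suffices to show that $N\ne1$. If a point of $\phi^{-k}(t)$ lies in $\Omega^\eta$, then its Taylor series $Z$ satisfies $\phi^k(Z(T))=t+T$ for $|T|<\rho$. So $|Z|\le1$ there, and $|Z'(0)|\le1/\rho$. But $|Z'(0)|\ge|\lambda|^{-k}$, which is impossible for large $k$.
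\end{proof}

\subsection{Two local lemmas}

Let $F\subset\Cp$ be the closure of the maximal unramified extension of $K_v$, with ring of integers $O$. Let $E/F$ be finite, with uniformizer $x$. The minimal polynomial $P$ of $x$ is Eisenstein, the ring of integers of $E$ is $O[[X]]/(P)$, and $P'(x)$ generates the different. If $(x_0,P_0)$ are the same data for a subextension, write $x_0=\omega(x)$ with $\omega\in XO[X]$. Comparing constant terms gives
\begin{equation}\label{unit}
P_0(\omega)=PU\quad\text{with }U\in O[[X]]^*.
\end{equation}

\begin{lemma}\label{tau}
There are $n_1$ and $0<\tau_0\le1$ with the following property. Let $n\ge n_1$ and $\beta\in\phi^{-n}(\alpha)$, let $E\ni\beta$, and write $\beta=Z(x)$ with $Z\in O[X]$. Then $\phi^n(Z)-\alpha=PQ$, where $Q\in O[[X]]$ and $|Q(x)|\ge\tau_0$.
\end{lemma}

\begin{proof}
Put $\nu(\beta)=\max\{1,|Z'(x)/P'(x)|\}$. This does not depend on $Z$, which may even be a power series. Differentiating \eqref{unit} shows that it does not depend on $(E,x)$. By the chain rule,
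\[
\nu(\phi(\beta))=\max\{1,|\phi'(\beta)|\,\nu(\beta)\}.
\]
Suppose that $\nu>1$ on $\phi^{-n_1}(\alpha)$. Then for $n\ge n_1$ the positive number $|Q(x)|=|(\phi^n)'(\beta)|\,\nu(\beta)$ depends only on $\phi^{n-n_1}(\beta)$, and the lemma follows. By K\"onig's lemma, it therefore suffices to show that $\nu(\beta_n)\to\infty$ along every branch above $\alpha$.

Put $F_n=F(\beta_n)$. By (N2), the normalized valuation of $\beta_n$ in $F_n$ is $v_F(\alpha)[F_n:F]/d^n$. This is a non-increasing sequence of positive integers. So for large $n$ it equals a constant $m$, and $[F_{n+1}:F_n]=d$. Take $E=F_n$ with $n$ large, and $\deg Z<[F_n:F]$. The non-zero monomials of $Z(x)$ have distinct valuations, and so do those of $Z'(x)$. Hence $Z$ has Weierstrass degree $m$, and $|Z'(x)|\ge|mx^{m-1}|\ge|m\alpha|$.

It remains to see that $|P'(x)|\to0$. Fix $j$ with $d^j>m$. Since $\phi^j\equiv z^{d^j}\pmod\pi$, each of the $d^j$ conjugates $x'$ of $x$ over $F_{n-j}$ satisfies $|Z(x')-\beta_n|\le|\pi|^{1/d^j}$. So $x'$ is within $\epsilon=|\pi|^{1/(md^j)}$ of one of the $m$ zeros of $Z-\beta_n$ in the open unit disc. Two conjugates are therefore within $\epsilon$ of each other. Thus the different of $F_n/F_{n-j}$ has absolute value at most $\epsilon<1$ for all large $n$, and differents multiply in towers.
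\end{proof}

Let $\mathcal U$ be a non-principal ultrafilter on the positive integers. Let $\CC$ be the ring of bounded sequences in $\Cp$, modulo those with $\lim_{\mathcal U}|a_n|=0$. It is a complete, algebraically closed valued field containing $\Cp$. We write $\lim a_n$ for the class of $(a_n)$, and we take limits of power series coefficientwise. For uniformly bounded analytic functions on an open disc, this limit commutes with evaluation at points of the corresponding open disc in $\CC$. For a subfield $B\subset\CC$, let $B^{\nr}$ be the closure of the maximal unramified extension of the closure of $B$.

Given a branch $(\beta_n)$ above $\alpha$, put
\[
\ell_n(T)=\lambda^{-n}\bigl(\phi^n(\beta_n+T)-\alpha\bigr),\qquad \ell=\lim\ell_n,\qquad\xi=\lim\beta_n.
\]
By \eqref{similar}, on $|T|<\rho_0$ each of $\ell_n$ and $\ell$ multiplies distances by a constant in $[c_0,1]$. Since $|\beta_n|$ increases to $1$, we have $|f(\beta_n)|\to\|f\|$ for all $f\in\Cp(z)$. So $\xi$ is a unit whose residue is transcendental over $\overline\F_p$.

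\begin{lemma}\label{unitroot}
The coefficients of $\ell$ lie in $\Cp(\xi)^{\nr}$.
\end{lemma}

\begin{proof}
We have
\[
\frac{\ell_n'(T)}{\ell_n'(0)}=\prod_{j=0}^{n-1}\frac{u(\phi^j(\beta_n+T))}{u(\phi^j(\beta_n))}.
\]
By \eqref{similar} and (N2), the $j$th factor is within $|\lambda|^j$ of $1$ on $|T|<\rho_0$. Its coefficients are the values at $\beta_n$ of fixed elements of $K(z)$. So the coefficients of $\ell'/\ell'(0)$ lie in the closure of $K(\xi)$. It remains to treat $\ell'(0)=\lim U_n$, where $U_n=u(\beta_1)\cdots u(\beta_n)$.

Let $\Lambda$ be the completed valuation ring of the Gauss norm on $K(z)$, and let $\Lambda'$ be its completed strict henselization. The endomorphism $\varphi(f)=f\circ\phi$ of $\Lambda$ lifts the $d$th power map by (N1), and it extends to such a lift on $\Lambda'$. There is a unit $g\in\Lambda'$ with $g=u\,\varphi(g)$. Indeed, modulo $\pi$ this says $g^{d-1}=1/u$, and each later approximation requires solving a separable equation $e-e^d=c$.

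Let $\mathcal A$ be the ring of sequences in $\Cp$ with $\limsup|a_n|\le1$, modulo those tending to $0$ in the ordinary sense. It is $\pi$-adically complete and carries the shift $\Sigma(a_n)=(a_{n-1})$. Evaluation at the $\beta_n$ gives a homomorphism $\iota\colon\Lambda\to\mathcal A$ with $\iota\varphi=\Sigma\iota$.

The sequences in $O_{\Cp}/\pi$ with $a_n^d=a_{n-1}$ form the valuation ring of the tilt $\Cp^\flat$, which is algebraically closed \cite[Section 3]{Scholze}. The sequence $(\beta_n)$ is a non-zero non-unit of this valuation ring, but it is a unit in $\mathcal A$. We therefore get a homomorphism $\Cp^\flat\to\mathcal A/\pi$ that turns the $d$th power map into $\Sigma$, and $\iota\bmod\pi$ factors through it. Embed $\kappa(z)^{\mathrm{sep}}$ in $\Cp^\flat$. By Hensel's lemma the resulting map to $\mathcal A/\pi$ lifts uniquely to an extension $\iota\colon\Lambda'\to\mathcal A$. Uniqueness shows that still $\iota\varphi=\Sigma\iota$.

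Write $\iota(g)=(g_n)$. Then $|g_n|\to1$ and $g_n-u(\beta_n)g_{n-1}\to0$. Hence $U_n/g_n-U_{n-1}/g_{n-1}\to0$, so $U_n/g_n$ converges to some $c\in\Cp$. Thus $\ell'(0)=c\lim g_n$. Finally, $\lim g_n$ lies in the image of $\Lambda'$ in $\CC$, which is contained in $K(\xi)^{\nr}$.
\end{proof}

\subsection{A disc of conjugates}

Choose $n_1$ and $\tau_0$ valid for every $i$, and define the groups $N_i$ using $\rho=\rho_0^3\tau_0$. By Corollary \ref{derived} we may fix $k$ such that, for every $i$,
\begin{equation}\label{siblings}
\text{points of $\phi_i^{-k}(t_i)$ with the same image under $\phi_i$ lie in one $N_i^{(r-1)}$-orbit.}
\end{equation}
Here $t_i$ is the variable attached to $\phi_i$. Let $z_{i,a}$, $1\le a\le d_i^k$, be the points of $\phi_i^{-k}(t_i)$. Let $R_i\subset\Omega_{i,k}$ be the $\Kb$-algebra generated by these and $t_i$, and put $M_i=\Gal(\Omega_{i,k}/\Kb(t_i))$. From now on $N_i$ denotes its image in $M_i$. This image is generated by the groups
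\[
J(\eta)=\Gal(\Omega_{i,k}/\Omega_{i,k}\cap\Omega_i^\eta),
\]
each of which depends only on the restriction of $\eta$ to $\Omega_{i,k}$. Let $I(\eta)\subset M_i$ be the inertia group of $\eta$.

Let $Y_i$ be the smooth projective curve with function field $\Omega_{i,k}$. The group $M_i$ acts on it on the right, by $w(yg)=(gw)(y)$. Let $K'\supset K$ be a number field over which the $Y_i$, their functions $z_{i,a}$ and these actions are defined. Choose $y_{i,n}\in Y_i(\Kb)$ above $t_i=\beta_{i,n}$, and put $y_n=(y_{1,n},\dots,y_{r,n})$. By (N2), the $z_{i,a}(y_n)$ are the $d_i^k$ distinct points of $\phi_i^{-k}(\beta_{i,n})$. The Galois group of these points over $K'(\beta_{1,n},\dots,\beta_{r,n})$ is
\[
S_n=\{g\in M_1\times\dots\times M_r:\ y_ng\in G_{K'}\,y_n\}.
\]
Fix a group $S$ that equals $S_n$ for infinitely many $n$. Let $S_{1j}$ be its image in $M_1\times M_j$.

\begin{proposition}\label{key}
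Let $j\ne1$, and let $\eta_1,\eta_j$ extend the Gauss norm to $\Omega_{1,k},\Omega_{j,k}$. Then $S_{1j}$ contains a subgroup of $M_1\times I(\eta_j)$ that is normalized by $1\times I(\eta_j)$ and whose first projection contains $J(\eta_1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of a conjugate.}
We use Yuan's theorem \cite[Theorem 3.1]{Yuan}. On a projective variety with an ample, semipositively metrized line bundle, the Galois orbits of a generic sequence whose heights tend to the height of the variety equidistribute in the Berkovich space over $\Cp$. The limit is the normalized curvature measure.

Apply this to $Y_1\times Y_j$ over $K'$, with the pullback of $\mathcal O(1,1)$ carrying the canonical metrics of $\phi_1$ and $\phi_j$. This surface has height $0$. The points $(y_{1,n},y_{j,n})$ have height tending to $0$, and they form a generic sequence because $b_1$ and $b_j$ are unrelated. The limit measure is invariant under $M_1\times M_j$. By good reduction, it is supported on the fibre over the Gauss point of $\PP^1\times\PP^1$, which is a single orbit. So every point of that fibre has positive mass. Choose such a point $\eta$ restricting to $\eta_1$ and $\eta_j$.

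Since $\Cp$ has a countable dense subfield, $\eta$ has a countable basis of neighborhoods. Choose neighborhoods $V_n$ shrinking to $\eta$ so slowly that the sets $\{\sigma\in G_{K'}:\sigma(y_{1,n},y_{j,n})\in V_n\}$ have Haar measure bounded away from $0$. Then some $\sigma$ lies in infinitely many of those with $S_n=S$. Replace all $y_n$ by $\sigma y_n$ and all $b_i$ by $\sigma b_i$. This changes neither the $\alpha_i$ nor the $S_n$. Now $S_n=S$ and $(y_{1,n},y_{j,n})\to\eta$ along an infinite set of $n$. We consider only such $n$ below, and we take $\mathcal U$ containing this set.

For $w\in R_1\otimes\dots\otimes R_r$, put $w(y)=\lim w(y_n)\in\CC$. On $R_1\otimes R_j$ we have $|w(y)|=|w|_\eta$, so this map is injective there. The residues of $\xi_1$ and $\xi_j$ are algebraically independent over $\overline\F_p$.

\smallskip
\emph{Step 2: discs at finite level.}
Let $E$ be generated over $FK'$ by all the $z_{i,a}(y_n)$, with uniformizer $x$ and minimal polynomial $P$ over $F$. Write
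\[
z_{i,a}(y_n)=Z_{i,a}(x),\qquad\phi_i^{n+k}(Z_{i,a})-\alpha_i=PQ_{i,a},
\]
with $Z_{i,a}\in O[X]$ and $Q_{i,a}\in O[[X]]$. These objects depend on $n$. Let $D_n$ be the largest open disc about $x$ on which $|P|<\rho_0^3|\lambda|^n$.

Fix $m\ge n_1$ with $|\lambda|^m<\tau_0$, and let $(x_0,P_0)$ belong to $FK'(\beta_{1,m},\dots,\beta_{r,m})$. Write $\beta_{i,m}=Z_i^0(x_0)$ and $\phi_i^m(Z_i^0)-\alpha_i=P_0Q_i^0$, and put $\tau_{i,m}=Q_i^0(x_0)$. By Lemma \ref{tau}, $\tau_0\le|\tau_{i,m}|\le1$. For $n\ge m$, take $\omega$ and $U$ as in \eqref{unit}. The series $\phi_i^{n+k-m}(Z_{i,a})$ and $Z_i^0(\omega)$ agree at $x$, so they are congruent modulo $P$. Apply $\phi_i^m$, whose derivative is divisible by $\lambda^m$, subtract $\alpha_i$, and divide by $P$. This gives
\[
Q_{i,a}\equiv U\,Q_i^0(\omega)\pmod{(\lambda^m,P)}.
\]
The disc $\omega(D_n)$ contains $x_0$, and $|P_0|<|\lambda|^n$ on it. So it shrinks to $x_0$ as $n\to\infty$. For large $n$ we therefore have $|Q_{i,a}-\tau_{i,m}U|\le|\lambda|^m$ on $D_n$, and hence
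\[
|Q_{i,a}|=|\tau_{i,m}|,\qquad\left|\frac{Q_{i,a}}{Q_{1,1}}-\frac{\tau_{i,m}}{\tau_{1,m}}\right|\le\frac{|\lambda|^m}{\tau_0^2}\qquad\text{on }D_n.
\]
Letting $m$ vary shows that $\tau_{i,m}/\tau_{1,m}$ is a Cauchy sequence. If $c_i\in\Cp^*$ is its limit, then
\begin{equation}\label{direction}
\sup_{D_n}|Q_{i,a}/Q_{1,1}-c_i|\to0.
\end{equation}

Put $s_{i,a}=\phi_i^k(Z_{i,a})-\beta_{i,n}$, so that
\begin{equation}\label{flow}
\ell_{i,n}(s_{i,a})=\lambda^{-n}PQ_{i,a}.
\end{equation}
The right side has absolute value less than $\rho_0^3$ on $D_n$, whereas $|\ell_{i,n}(T)|\ge\rho_0^3$ when $|T|=\rho_0^2$. Since $s_{i,a}(D_n)$ is a disc containing $0$, we get $|s_{i,a}|<\rho_0^2$ on $D_n$.

A root $x'\in D_n$ of $P$ defines an $F$-embedding of $E$. For large $n$ this embedding fixes $K'$, because $\omega(x')$ is a root of $P_0$ close to $x_0$ and so equals $x_0$. It fixes each $\beta_{i,n}$, because \eqref{flow} gives $s_{i,a}(x')=0$. So there is $h\in S$ with $Z_{i,a}(x')=(hz_{i,a})(y_n)$ for all $i$ and $a$. Distinct roots give distinct $h$.

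\smallskip
\emph{Step 3: the limit disc.}
Identify $D_n$ with the open unit disc by an affine map sending $x$ to $0$. In this coordinate, $|P(X)|=\rho_0^3|\lambda|^n\prod|X-x'|$, the product being over the roots in $D_n$. Let $H$ be the set of $h\in S$ that come from a root for $\mathcal U$-almost all $n$, and for which the limit $X_h$ of these roots satisfies $|X_h|<1$. It contains the identity, whose point is $0$.

Put $\mathbf z_{i,a}=\lim Z_{i,a}$ and $\mathbf s_i=\lim s_{i,a}$. These are bounded analytic functions on the open unit disc of $\CC$. By \eqref{direction} and \eqref{flow}, $\mathbf s_i$ does not depend on $a$, and
\begin{gather*}
\phi_i^k(\mathbf z_{i,a})=\xi_i+\mathbf s_i,\qquad\ell_i(\mathbf s_i)=c_i\,\ell_1(\mathbf s_1),\qquad\mathbf z_{i,a}(X_h)=(hz_{i,a})(y),\\
|\mathbf s_1(X)|=\rho_1\prod_{h\in H}|X-X_h|\quad\text{for a constant }\rho_1\ge\rho_0^3\tau_0=\rho.
\end{gather*}
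For each $i$ the $z_{i,a}(y)$ are distinct, since $\xi_i$ is transcendental over $\Kb$. So the $X_h$ are distinct. Thus $\mathbf s_1$ is a finite map of degree $\#H$ onto the disc $|T|<\rho_1$, with simple zeros at the $X_h$.

\smallskip
\emph{Step 4: a convergence criterion.}
Put $\Theta=\ell_j^{-1}(c_j\ell_1)\in\CC[[T]]$. For $w\in R_1\otimes R_j$, let $W_w\in\CC[[T]]$ be the Taylor expansion of $w$ at $y$ along the formal curve $(t_1,t_j)=(\xi_1+T,\xi_j+\Theta(T))$. Let $\mathbf w$ be the analytic function obtained from $w$ by substituting $\mathbf z_{i,a}$ for $z_{i,a}$ and $\xi_i+\mathbf s_i$ for $t_i$. Then
\begin{equation}\label{germ}
\mathbf w=W_{hw}(\mathbf s_1)\quad\text{near }X_h,\qquad\text{for each }h\in H.
\end{equation}
For $w=z_{i,a}$ this holds because both sides solve $\phi_i^k(Z)=\xi_i+\mathbf s_i$ and take the same simple root as their value at $X_h$. The general case follows, and it shows that $\mathbf w$ is well defined. We claim that
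\begin{equation}\label{criterion}
H\text{ fixes }w\iff W_w\text{ converges on }|T|<\rho_1.
\end{equation}
If $H$ fixes $w$, then by \eqref{germ} the trace of $\mathbf w$ under $\mathbf s_1$ has Taylor series $\#H\cdot W_w$, and this trace is analytic on $|T|<\rho_1$. Conversely, if $W_w$ converges there, then $\mathbf w=W_w(\mathbf s_1)$ on the whole unit disc. Evaluating at $X_h$ gives $(hw)(y)=w(y)$, and so $hw=w$.

\smallskip
\emph{Step 5: the subgroup.}
Let $H_{1j}\subset S_{1j}$ be the image of $H$. We prove three facts, which show that the group generated by the conjugates of $H_{1j}$ under $1\times I(\eta_j)$ has the required properties.

(a) \emph{The group generated by $\pr_1H$ contains $J(\eta_1)$.} Its fixed field is generated by its invariants in $R_1$. By \eqref{criterion} and the inequality $\rho_1\ge\rho$, these lie in $\Omega_1^{\eta_1}$.

(b) \emph{We have $\pr_jH\subset I(\eta_j)$.} Let $0\ne w\in R_j$. Every value of $\xi_j+\mathbf s_j$ is transcendental over $\Kb$, and $w$ divides a non-zero element of $\Kb[t_j]$. So $\mathbf w$ has no zeros. Hence $|\mathbf w(X_h)-\mathbf w(0)|<|\mathbf w(0)|$, that is, $|hw-w|_{\eta_j}<|w|_{\eta_j}$.

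(c) \emph{We have $\gamma^{-1}H_{1j}\gamma\subset S_{1j}$ for all $\gamma\in1\times I(\eta_j)$.} Let $B\subset\CC$ be the closure of the algebraic closure of $\Cp(\xi_1)$, and put $\mathcal F=B(\xi_j)^{\nr}$. By Step 1, $\tilde\xi_j$ is transcendental over the residue field $\tilde B$. So the residue field of $\mathcal F$ is $\tilde B(\tilde\xi_j)^{\mathrm{sep}}$. Embed $\Omega_{1,k}$ and $\Omega_{j,k}$ in $\CC$ by means of $y$. Then $\Omega_{1,k}\subset\mathcal F$, and $\Theta\in\mathcal F[[T]]$ by Lemma \ref{unitroot}.

The group $\Gal(\mathcal F\Omega_{j,k}/\mathcal F)$ consists of isometries that are trivial on the residue field. So it is a subgroup of $I(\eta_j)$. By the stability theorem \cite[Theorem 1.1]{Kuhlmann}, finite extensions of $\Kb(\xi_j)$ with its Gauss norm have no defect. The value group is divisible, so the residue field of $\Omega_{j,k}$ has inseparable degree $q=\#I(\eta_j)$ over $\overline\F_p(\tilde\xi_j)$. It therefore contains $\tilde\xi_j^{1/q}$, which has degree $q$ over the residue field of $\mathcal F$. Hence $\Gal(\mathcal F\Omega_{j,k}/\mathcal F)=I(\eta_j)$.

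Thus $\gamma$ extends to an isometry of $\mathcal F\Omega_{j,k}$ over $\mathcal F$. By Taylor's formula, this isometry carries $W_w$ coefficientwise to $W_{\gamma w}$. So the two series have the same radius of convergence. If $S_{1j}$ fixes $w\in R_1\otimes R_j$, then two applications of \eqref{criterion} show that $H$ fixes $\gamma w$. So $\gamma^{-1}H_{1j}\gamma$ fixes every invariant of $S_{1j}$, which proves (c).
\end{proof}

\subsection{Conclusion of the proof}

Fix $j\ne1$ and $\eta_j$. Let $\eta_1,\eta_1'$ be any two extensions of the Gauss norm to $\Omega_{1,k}$, and let $\mathcal H,\mathcal H'\subset S_{1j}$ be the groups given by Proposition \ref{key}. For $a\in J(\eta_1)$ and $a'\in J(\eta_1')$, choose $(a,g)\in\mathcal H$ and $(a',g')\in\mathcal H'$. Their commutator $([a,a'],[g,g'])$ lies in $S_{1j}$. Since $g'\in I(\eta_j)$, we also have
\[
(1,[g,g'])=[(a,g),(1,g')]\in\mathcal H.
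\]
Hence $([a,a'],1)\in S_{1j}$.

Let $S^j$ be the kernel of $S\to M_j$. Then $\pr_1S^j$ is normal in $\pr_1S$, and $\pr_1S$ contains $N_1$ by Proposition \ref{key}. We have just seen that $\pr_1S^j$ contains the commutators of a generating set of $N_1$. So it contains $N_1^{(1)}$. The commutator of two normal subgroups lies in their intersection, and so by induction
\[
\pr_1(S^2\cap\dots\cap S^r)\supset N_1^{(r-1)}.
\]
The index $1$ may be replaced by any other, and we conclude that
\[
S\supset N_1^{(r-1)}\times\dots\times N_r^{(r-1)}.
\]

There are finitely many possible groups $S_n$, so for all large $n$ the group $S_n$ is one that occurs infinitely often. It therefore contains this product. By \eqref{siblings}, the $d_1\cdots d_r$ preimages of $(\beta_{1,n+k-1},\dots,\beta_{r,n+k-1})$ under $(\phi_1,\dots,\phi_r)$ are then all conjugate over $K$. This gives \eqref{step}, and Proposition \ref{char}(a) completes the proof of Theorem \ref{branches}.\qed

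\end{document}
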